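# Nonlinear interference of bright matter-wave solitons at narrow barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the interference fringe formed when two bright solitons of speed $v\gg1$ meet at a narrow repulsive barrier in the focusing nonlinear Schrödinger equation. We prove that the outgoing norms converge as $t\to\infty$, and that their limits have a complete asymptotic expansion in $1/v$. For any amplitude ratio, and for both $\delta$-function and Gaussian barriers, the leading skew of the fringe is the population imbalance divided by $2v$. For equal solitons at a $\delta$-function barrier we also obtain the second-order term, which gives a visibility $1-1/(96v^2)+O(v^{-3})$ at equal splitting. For packets whose norm is comparable to $v$ we find the fringe in closed form. It is generated by a Möbius map, and its slope grows exponentially with the norm.

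## I. Introduction

Attractive Bose-Einstein condensates support bright solitary waves [1], whose long lifetimes make them useful for atom interferometry. A narrow barrier can divide such a wave and later bring the two parts into interference, and both steps have been studied experimentally [2]. In the quasi-one-dimensional mean-field limit, the dynamics obey the focusing nonlinear Schrödinger equation (NLSE) with a potential.

Holmer, Marzuola and Zworski [3] proved that one fast soliton divides at a $\delta$-function barrier in the same proportions as a plane wave. Their error is slightly larger than $v^{-1/2}$, and their result holds up to times of order $\ln v$. For recombination, Martin and Ruostekoski [4] found numerically that the nonlinearity steepens the fringe.

Helm, Billam and Gardiner [5] superposed two single-soliton solutions and obtained the outgoing norms $T_\pm=(1\pm\sin\Delta)/2$ for equal solitons of relative phase $\Delta$. Their simulations showed a skew $\Delta\to\Delta+\epsilon$, with $\epsilon$ oscillating in $\Delta$ with amplitude about $\frac12\arctan(1/v)$. They attributed it to collisional phase shifts. Later studies have described it by fitting the displacement of the fringe maximum [6] or by fitting Clausen functions [7]. We know of no derivation of the skew, and of no error estimate for the two-soliton law.

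In this paper we supply both, for the initial condition of Ref. [5],

$$\psi(x,0)=f_-(x+x_0)e^{ivx}+f_+(x-x_0)e^{-ivx+i\Delta_0},\tag{1}$$

where $f_\pm(x)=A_\pm\operatorname{sech}(A_\pm x)$, $A_-=1/(2+2b)$, $A_+=bA_-$ and $b>0$. The relative phase at the collision is $\Delta=\Delta_0+(A_+^2-A_-^2)x_0/2v$, with its sign chosen to match the fringe quoted above. For $b=1$ and a $\delta$-function barrier that splits plane waves equally, we prove

$$T_+=\frac{1+\sin\Delta}{2}+\frac{\sin2\Delta}{8v}+\frac{8\sin3\Delta+\sin2\Delta-5\sin\Delta}{192v^2}+O(v^{-3}).\tag{2}$$

The skew arises from feedback. Each incoming wave crosses the atoms that have already left the barrier on its side, and their density shifts its phase.

Several of our tools are known. Cross-phase modulation in condensate interferometers was analysed in Ref. [8], and our series is a form of weakly nonlinear geometric optics [9]. The phase equation we reach is of Adler type, whose Möbius structure is standard [10]. For long times we combine the virial method of Kowalczyk, Martel and Muñoz [11] with the conserved functionals of Koch and Tataru and of Killip, Vişan and Zhang [12]. Following scattering data under a localized force is also an established idea [13].

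Section II states the results. Section III constructs the series and bounds its error, and Section IV evaluates the outgoing norms. Section V treats $t\to\infty$, and Section VI gives applications.

## II. Physical system

In soliton units [5] we consider

$$i\psi_t=-\tfrac12\psi_{xx}+v^2W(vx)\psi-|\psi|^2\psi,\qquad W=\alpha\delta+W_0\neq0.\tag{3}$$

Here $\alpha\ge0$. The function $W_0$ is smooth, even and nonincreasing in $|y|$, and it decays exponentially with all its derivatives. This includes the barrier $q\delta(x)$ at fixed $\alpha=q/v$, and Gaussian barriers of area $q$ and width $\sigma$ at fixed $q/v$ and $\sigma v$. Equation (3) is globally well posed in $H^1$ and conserves norm and energy. We write $\|\cdot\|$ for the $L^2$ norm.

Let $\mathsf t(k)$ and $\mathsf r(k)$ be the scattering amplitudes of $-\frac12\partial_y^2+W$. They are evaluated at $k=1$ unless we indicate otherwise. Put

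$$S=\begin{pmatrix}\mathsf r&\mathsf t\\ \mathsf t&\mathsf r\end{pmatrix},\quad \mathsf T=|\mathsf t|^2,\quad \mathsf R=|\mathsf r|^2,\quad \beta=\mathsf T-\mathsf R,\quad \kappa=2i\bar{\mathsf t}\mathsf r.\tag{4}$$

By unitarity $\kappa$ is real and $\kappa^2=4\mathsf{TR}$. For the $\delta$ function, $\mathsf t=1+\mathsf r=k/(k+i\alpha)$ and $\kappa=2\alpha/(1+\alpha^2)$.

We treat two cases. The *soliton case* is Eq. (1), with $M=1$. In the *heavy case* the total norm is $M=\mu v$, with $\mu>0$ fixed, and

$$\psi(x,0)=\sqrt M\left[f_-(-x)e^{ivx}+f_+(x)e^{-ivx+i\Delta}\right].\tag{5}$$

Here $f_\pm$ are any smooth functions with compact support in $(0,L)$ and $\|f_+\|^2+\|f_-\|^2=1$. In both cases $T_\pm(t)=M^{-1}\int_{\pm x>0}|\psi|^2dx$.

**Theorem 1 (solitons).** *Fix $W$ and $b$. There are coefficients $T_{\pm,j}(\Delta)$ with the following property. For every $n$ there is a $K$ such that, for large $v$ and any $x_0\ge K\ln v$, the limits $T_\pm(\infty)$ exist and*

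$$T_\pm(t)=\sum_{j<n}T_{\pm,j}\,v^{-j}+O(v^{-n})\tag{6}$$

*uniformly in $\Delta$, $x_0$ and $(x_0+K\ln v)/v\le t\le\infty$. The first two orders are given by*

$$T_+-T_-=\beta\frac{1-b}{1+b}+\kappa\mathcal J\sin(\Delta+\epsilon)+O(v^{-2}),\qquad \epsilon=\frac{D_0}{2v},\tag{7}$$

*where $\mathcal J=2\int f_+f_-\,dx$ and $D_0=\beta\frac{1-b}{1+b}+\kappa\mathcal J\sin\Delta$. For $b=1$ and $W_0=0$,*

$$T_{+,2}=\frac{\kappa^3}{24}(\sin3\Delta-\sin\Delta)+\frac{\kappa\mathsf T\sin\Delta}{96}\,(7-8\mathsf T+4\mathsf T\cos\Delta).\tag{8}$$

Equation (2) is the case $b=\alpha=1$. For the heavy case, define

$$F_\pm(\tau)=f_\pm(\tau)e^{i\mu\tau|f_\pm(\tau)|^2},\qquad g=\mu\kappa\bar F_-F_+,\qquad \omega=\tfrac12\mu\beta(|f_-|^2-|f_+|^2).$$

Let $\mathsf A$ and $\mathsf B$ solve the $\Delta$-independent system

$$\mathsf A'=i\omega\mathsf A-\bar g\bar{\mathsf B},\qquad \mathsf B'=i\omega\mathsf B-\bar g\bar{\mathsf A},\qquad \mathsf A(0)=1,\quad\mathsf B(0)=0.\tag{9}$$

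**Theorem 2 (heavy packets).** *For every $\mu>0$, at the end of the collision, $t=L/v$,*

$$T_\pm=\frac12\pm\frac1\mu\left[\arg\mathsf A-\arg\left(1+\frac{\bar{\mathsf B}}{\bar{\mathsf A}}e^{i\Delta}\right)\right]_{\tau=L}+O(v^{-1}).\tag{10}$$

*The arguments are continued from $\tau=0$, and $|\mathsf B/\mathsf A|\le\tanh(\mu|\kappa|/2)$. If $f_+=f_-$ then, whatever the packet shape,*

$$T_\pm=\frac12\pm\frac1\mu\arctan\frac{\rho\sin\Delta}{1-\rho\cos\Delta}+O(v^{-1}),\qquad\rho=\tanh\frac{\mu\kappa}2.\tag{11}$$

*For every $n$, if $\mu\le\mu_n$ and $v\ge v_0(\mu,n)$, then $T_\pm(\infty)$ exists and $|T_\pm(t)-T_\pm(L/v)|\le C_n\mu^n$ for all $t\ge L/v$.*

## III. Two-wave collisions at narrow barriers

### A. Asymptotic series

Set $h=1/v$, $\mu=hM$ and $\psi=\sqrt Me^{-iv^2t/2}u$. Let $\tau=vt-x_0$ in the soliton case and $\tau=vt$ in the heavy case. With $r=|x|$, the restrictions $u^\pm(r,\tau)=u(\pm r,\tau)$ satisfy

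$$\operatorname{Res}[u]\equiv iu_\tau+\frac h2u_{rr}+\frac u{2h}-\frac1hW_0(r/h)u+\mu|u|^2u=0,\tag{12}$$

$$u^+=u^-,\qquad h(u_r^++u_r^-)=2\alpha u^+\qquad(r=0).\tag{13}$$

On each side we seek a formal solution

$$u=\sum_{\ell\ \rm odd}c_\ell(r,\tau)e^{i\ell y}+\Lambda(y,\tau),\qquad y=r/h.\tag{14}$$

Here $c_\ell=\sum_jh^jc_{\ell,j}$, and $\Lambda=\sum_jh^j\Lambda_j$ decays exponentially in $y$. In the soliton case we put $\mu=h$ before expanding. We write $p=c_{-1}$ for the incoming envelope and $a=c_1$ for the outgoing one. The harmonics obey

$$\frac{1-\ell^2}{2h}c_\ell+i(\partial_\tau+\ell\partial_r)c_\ell+\frac h2\partial_r^2c_\ell+\mu G_\ell=0,\qquad G_\ell=\sum_{\ell_1-\ell_2+\ell_3=\ell}c_{\ell_1}\bar c_{\ell_2}c_{\ell_3}.\tag{15}$$

In the soliton case let $\gamma=\min A_\pm$. Call a smooth function *incoming* if each of its derivatives is bounded by a polynomial in $r,|\tau|$ times $e^{-\gamma|r+\tau|}$. Define *outgoing* in the same way with $e^{-\gamma|r-\tau|}$. A function that is both is *local*, and decays like $e^{-\gamma(r+|\tau|)}$ up to polynomial factors. In the heavy case these words mean instead that $\tau+r$, $\tau-r$, or both, are confined on the support to a fixed compact interval of $(0,L)$ containing the supports of $f_\pm$.

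Up to a global phase, the free solitons have envelopes

$$P^-=f_-(r+\tau)e^{ihA_-^2\tau/2},\qquad P^+=e^{i\Delta}f_+(r+\tau)e^{ihA_+^2\tau/2}.$$

We now construct incoming $p_j$ and outgoing $a_j$ by induction on $j$. In the soliton case $p_j-P_j$ will be local, where $P_j$ is the Taylor coefficient of $P$. "Known" means already determined.

*Higher harmonics.* For $|\ell|\ge3$, Eq. (15) gives $c_{\ell,0}=0$ and expresses $c_{\ell,j}$ through lower orders. The only product in any $G_\ell$ without an incoming factor is $|a|^2a$, and the only one without an outgoing factor is $|p|^2p$. These $c_{\ell,j}$ are therefore local. Finitely many are nonzero at each order.

*The barrier.* In the terms of Eq. (12) that contain $W_0$ or $\Lambda$, put $r=hy$ and Taylor expand. At order $j$,

$$\left(\tfrac12\partial_y^2+\tfrac12-W_0\right)\Lambda_j=W_0\left[a_j(0,\tau)e^{iy}+p_j(0,\tau)e^{-iy}\right]+\text{known}.$$

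Integration from $y=\infty$ gives a unique decaying solution. The coefficient of $h^j$ in $u(hy,\tau)$ is then $a_j(0,\tau)\phi(y)+p_j(0,\tau)\bar\phi(y)$ plus known terms, where $\phi\sim e^{iy}$ is the Jost solution.

Conditions (13) thus become those of the linear scattering problem, with known inhomogeneities. They determine $a_j^\pm(0,\tau)$ uniquely, because current conservation forces a purely outgoing stationary solution to vanish. Treating the two sides as components of a vector,

$$a_j(0,\tau)=Sp_j(0,\tau)+d_j(\tau),\qquad d_0=0.\tag{16}$$

The known terms $d_j$ have the same decay, or support, in $\tau$ as local functions.

*The envelopes, soliton case.* Equation (15) reads $(\partial_\tau-\partial_r)(p_j-P_j)=R$, with $R$ known and local. We take the solution $\int_0^\infty R(r+s,\tau-s)\,ds$. It is local because $r+s+|\tau-s|$ equals $r+|\tau|$ for $s\le\max(\tau,0)$ and grows at rate 2 thereafter. Next, $(\partial_\tau+\partial_r)a_j$ is known and outgoing. Integrating from the boundary value (16) gives an outgoing $a_j$.

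*The envelopes, heavy case.* The leading order is solved explicitly in Section IV A. For $j\ge1$, Eqs. (15) and (16) form a linear transport system on $0\le\tau\le L$, with zero initial data. Its coefficients are smooth, and its sources vanish near $r=\tau=0$. Iteration along characteristics gives a unique smooth solution. On characteristics outside the stated supports the equations are homogeneous with zero data, so the supports are preserved.

### B. Accuracy of the series

Truncate Eq. (14) at order $J$. Conditions (13) then hold except for a term $h^{J+1}c(\tau)$ in the derivative condition. We remove it by adding $-\frac12h^{J+1}c(\tau)ye^{-y}$ on both sides, and call the result $u_J$. By construction,

$$\|\operatorname{Res}[u_J]\|\le Ch^J(1+|\tau|)^C.$$

Put $\tau_1=K\ln v$ in the soliton case and $\tau_1=L$ in the heavy case. Below, $O(h^N)$ denotes an error for which $N$ can be made arbitrarily large by increasing $J$ and $K$.

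Up to time $\tau_1$, both $\sup|u_J|$ and $\|h\partial_xu_J\|$ are bounded. Conservation of energy and the inequality $\|u\|_4^4\le\|u\|^3\|u_x\|$ also bound $\|hu_x\|$. Hence the error $\varphi=u-u_J$ obeys $\|\varphi\|_\infty^2\le C\|\varphi\|/h$, which is below 1 as long as $\|\varphi\|\le h^2$. Moreover,

$$\left|\operatorname{Im}\bar\varphi\,(|u|^2u-|u_J|^2u_J)\right|\le|u_J|^2|\varphi|^2+|u_J||\varphi|^3.$$

The linear part of the equation is self-adjoint, so while $\|\varphi\|\le h^2$,

$$\frac{d}{d\tau}\|\varphi\|\le C\mu\|\varphi\|+\|\operatorname{Res}[u_J]\|.\tag{17}$$

In the heavy case $\varphi(0)=0$, and we integrate Eq. (17) over $[0,L]$.

In the soliton case, on $[-x_0,-\tau_1]$, we first replace $u_J$ by $\eta(r)P^\pm e^{-ir/h}$, where $\eta$ is a smooth cutoff vanishing near $r=0$. The initial error is $O(e^{-\gamma x_0})$ and the residual is $O(h^{-1}e^{-\gamma|\tau|})$. The growth rate $C\mu=Ch$ is less than $\gamma/2$, so the error at $-\tau_1$ is $O(h^N)$ uniformly in $x_0$. At that time the comparison function agrees with $u_J$ to $O(h^N)$, and we continue with $u_J$. In both cases

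$$\|u-u_J\|=O(h^N)\qquad\text{at }\tau=\tau_1.\tag{18}$$

The energies of $u$ and $u_J$ also agree to $O(h^N)$. Indeed, the energy of $u_J$ changes only through inner products of its residual with $u_J$ and $\partial_\tau u_J$. Initially the two energies coincide in the heavy case. In the soliton case both start within $O(h^N)$ of the energy of two free solitons.

At $\tau_1$ everything in $u_J$ except $ae^{ir/h}$ is $O(h^N)$. Equation (15) gives, order by order,

$$\frac d{d\tau}\int_0^\infty|a|^2dr=\left[|a|^2+h\operatorname{Im}\bar aa_r\right]_{r=0}-2\mu\operatorname{Im}\int_0^\infty\bar aG_1\,dr.\tag{19}$$

In the soliton case each coefficient on the right decays exponentially in $|\tau|$. Each coefficient of $\int|a^\pm|^2dr$ therefore converges exponentially to a limit $T_{\pm,j}$. This proves Eq. (6) at $\tau=\tau_1$.

## IV. Outgoing norms

### A. Heavy packets ($\mu>0$)

At leading order,

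$$(\partial_\tau-\partial_r)p_0=i\mu(|p_0|^2+2|a_0|^2)p_0,\qquad(\partial_\tau+\partial_r)a_0=i\mu(|a_0|^2+2|p_0|^2)a_0.$$

The moduli are constant along characteristics, and the phases follow by quadrature. Let $\mathcal N_\pm(\tau)=\int^\tau|a_0^\pm(0,\tau')|^2d\tau'$ be the norm that has left on each side. The two waves cross at relative speed 2, which cancels the factor 2 in the coupling. Thus

$$p_0^-(0,\tau)=F_-e^{i\mu\mathcal N_-},\qquad p_0^+(0,\tau)=F_+e^{i\Delta+i\mu\mathcal N_+}.\tag{20}$$

Define $\Theta=\Delta+\mu(\mathcal N_+-\mathcal N_-)$. The relation $a_0=Sp_0$ then closes the problem:

$$\Theta'=2\omega+2\operatorname{Im}(ge^{i\Theta}),\qquad\Theta(0)=\Delta.\tag{21}$$

For $z=e^{i\Theta}$ this is the Riccati equation $z'=2i\omega z+gz^2-\bar g$. By Eq. (9) its solution is

$$e^{i\Theta}=\frac{\mathsf Ae^{i\Delta}+\mathsf B}{\bar{\mathsf B}e^{i\Delta}+\bar{\mathsf A}},\qquad|\mathsf A|^2-|\mathsf B|^2=1.$$

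Since $T_+-T_-=[\Theta(L)-\Delta]/\mu+O(h)$, Eq. (10) follows. Also $|\mathsf B|'\le|g|\sqrt{1+|\mathsf B|^2}$, and $\int|g|\le\mu|\kappa|/2$ by the Cauchy–Schwarz inequality. This gives the bound on $|\mathsf B/\mathsf A|$.

If $f_+=f_-$, then $\omega=0$ and $g$ is real. Hence $\mathsf A(L)=\cosh(\mu\kappa/2)$ and $\mathsf B(L)=-\sinh(\mu\kappa/2)$, which yields Eq. (11).

### B. Two solitons at a general barrier ($b>0$)

Now $p_0=P_0$ and $a_0(r,\tau)=Sp_0(0,\tau-r)$, so $T_{+,0}-T_{-,0}=D_0$. The next order of Eq. (15) gives

$$p_1^\pm(0,\tau)=i\left[\tfrac12A_\pm^2\tau+\mathcal N_\pm(\tau)\right]p_0^\pm(0,\tau).\tag{22}$$

Since $\mu=h$, the nonlinearity first enters the barrier problem at order $h^2$. The known terms at order $h$ are linear in the first derivatives of $p_0$ and $a_0$. Thus $d_1$ is a constant matrix times $\partial_\tau p_0(0,\tau)$, and is odd in $\tau$.

By Eq. (19),

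$$T_{\pm,1}=\int\left[2\operatorname{Re}\bar a_0^\pm a_1^\pm-\operatorname{Im}\bar a_0^\pm\partial_\tau a_0^\pm\right]_{r=0}d\tau.$$

The function $a_0(0,\tau)$ is even, so only the even part of $p_1$ contributes. The even part of $\mathcal N_\pm$ is the constant $T_{\pm,0}/2$. The entire first-order effect is therefore a shift of $\Delta$ by $hD_0/2$, which proves Eq. (7).

### C. Equal solitons at a $\delta$-function barrier ($b=1$, $\sigma\to0$)

Here $\Lambda=0$ and $f=A\operatorname{sech}A\tau$, with $A=1/4$. We use

$$I=\int f^4=\frac1{48},\qquad\int f'^2=\frac I2,\qquad A^2\int f^2=\frac{3I}2.$$

We work through order $h^2$, at $r=0$. Inner products are integrals over $\tau$, antilinear in the first entry. Put $\Omega=i\partial_\tau$ and $\hat k=(1+2h\Omega)^{1/2}$, understood as a series in $h$. Equation (15) gives $c_3=h^2a^2\bar p/4$, $c_{-3}=h^2p^2\bar a/4$, and

$$(1-ih\partial_r)a=[\hat k+h^2(|a|^2+2|p|^2)]a,\qquad(1+ih\partial_r)p=[\hat k+h^2(|p|^2+2|a|^2)]p.$$

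On each side define

$$X=\tfrac12(\hat k^{1/2}u+ih\hat k^{-1/2}u_r),\qquad Y=\tfrac12(\hat k^{1/2}u-ih\hat k^{-1/2}u_r).$$

Conditions (13) are equivalent to $Y=S(\hat k)X$. The integrated current into $x>0$ is $\|Y^+\|^2-\|X^+\|^2$, so

$$T_+-\tfrac12=\langle X^-,\mathsf T(\hat k)X^-\rangle-\langle X^+,\mathsf T(\hat k)X^+\rangle+\operatorname{Im}\langle X^-,\kappa(\hat k)X^+\rangle.\tag{23}$$

Write $a_0^\pm=z_\pm p_0^\pm$, where $z_\pm=\mathsf r+\mathsf te^{\mp i\Delta}$ and $|z_\pm|^2=1\pm D_0$. Substitution gives

$$X^\pm=\tilde p^\pm+h^2f^2p_0^\pm\Sigma_\pm,\qquad\Sigma_\pm=-\tfrac12|z_\pm|^2z_\pm-z_\pm+\tfrac12\bar z_\pm-\tfrac14z_\pm^2,\tag{24}$$

where $\tilde p=[\hat k^{1/2}+\frac12h^2(|p|^2+2|a|^2)]p$. The incoming analogue of Eq. (19) shows that $\|\tilde p^\pm\|^2=1/2$.

Next insert $p=Pe^{\chi}$ in Eq. (15). One finds $\operatorname{Re}\chi=O(h^2)$ and $(\partial_\tau-\partial_r)\operatorname{Im}\chi=2h|a|^2+O(h^3)$. Because $a_0$ has constant phase, $|a|^2$ depends only on $\tau-r$ through order $h$. Hence $\operatorname{Im}\chi=h\int^\tau|a|^2$ at $r=0$.

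Using $a=S(\hat k)p+O(h^2)$ and $\partial_k\mathsf t=\partial_k\mathsf r=-\mathsf{rt}$, the relative phase of $p^+$ and $p^-$ obeys

$$\Theta'=2h\kappa f^2\sin\Theta-h^2\kappa^2\sin\Delta\,(f^2)'.\tag{25}$$

These facts give $\operatorname{Im}\langle\tilde p^-,\tilde p^+\rangle=\int f^2\sin\Theta$. To see this, expand the imaginary part of $e^{-i\Delta}\langle\tilde p^-,\tilde p^+\rangle$ directly, and write its real part as $\frac12-\frac12\|e^{-i\Delta}\tilde p^+-\tilde p^-\|^2$. To order $h$ they also give

$$\langle\tilde p^\pm,\Omega\tilde p^\pm\rangle=-hI\left(\tfrac54\pm D_0\right),\qquad\langle\tilde p^-,\Omega\tilde p^+\rangle=-\tfrac54hIe^{i\Delta}.$$

Equation (23) thus equals the leading expression for $T_+-\frac12$ in Eq. (11), evaluated at $\mu=h$, plus $h^2ID_0$ times the sum of four terms.

1. The last term of Eq. (25) contributes $-4\mathsf{TR}\cos\Delta$.

2. The expansion $\mathsf T(\hat k)=\mathsf T+2\mathsf{TR}\,h\Omega+\cdots$ contributes $4\mathsf{TR}$. Its $\Omega^2$ term cancels between the two sides.

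3. The expansion $\kappa(\hat k)=\kappa[1+(1-2\mathsf T)h\Omega+(4\mathsf T^2-2\mathsf T-\frac12)h^2\Omega^2]$ contributes $2\mathsf T^2+\frac32\mathsf T-\frac32$.

4. The cubic term in Eq. (24) changes Eq. (23) by
$$h^2I\left\{2\mathsf T\operatorname{Re}(\Sigma_--\Sigma_+)+\kappa\operatorname{Im}[e^{i\Delta}(\Sigma_++\bar\Sigma_-)]\right\}.$$
With $\mathsf t=\mathsf T-i\kappa/2$ we find
$$\Sigma_+-\Sigma_-=\tfrac32D_0+i\mathsf T(4+\cos\Delta)\sin\Delta,$$
$$\operatorname{Re}(\Sigma_++\Sigma_-)=\tfrac32-\mathsf T^2(1+\cos\Delta)^2+\tfrac14D_0^2.$$
The contribution is therefore $\frac32-2\mathsf T-2\mathsf T^2+(4\mathsf T-2\mathsf T^2)\cos\Delta$.

The four terms sum to $\frac12\mathsf T(7-8\mathsf T+4\mathsf T\cos\Delta)$. The $\mu^2$ coefficient in Eq. (11) is $\kappa^3(\sin3\Delta-\sin\Delta)/24$. Together these prove Eq. (8).

## V. Long-time behaviour ($t\to\infty$)

It remains to show that almost nothing recrosses the barrier after $\tau_1$. Put $U(y,s)=h\psi(hy,h^2s)$, so that

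$$iU_s=-\tfrac12U_{yy}+WU-|U|^2U.$$

Let $s_1$ correspond to $\tau_1$. The norm is $m=\|U\|^2=\mu+O(h^N)$. For large $v$ the energy $E=\frac12\int(|U_y|^2+2W|U|^2-|U|^4)$ is at most $m$. Thus $\|U\|_{H^1}^2\le Cm$ for all $s$ when $m$ is small. The differential identities below extend from regular solutions to $H^1$ solutions by approximation.

### A. Local decay

For $\lambda>0$ let

$$\chi=\operatorname{sgn}(y)(1-e^{-2\lambda|y|}),\qquad w=e^{-\lambda|y|}U,\qquad Q=\int\chi\operatorname{Im}\bar UU_y.$$

The momentum balance is

$$\dot Q=\int\left[\chi'\left(|U_y|^2-\tfrac12|U|^4\right)+\tfrac14\chi''(|U|^2)_y-\chi W_0'|U|^2\right]+\alpha\chi'(0)|U(0)|^2.$$

We rewrite this in terms of $w$ and use $e^{2\lambda|y|}-1\ge2\lambda|y|$. This gives

$$\frac{\dot Q}{2\lambda}\ge\mathcal D_\lambda-\lambda|w(0)|^2-\tfrac12I_4,\tag{26}$$

where

$$\mathcal D_\lambda=\|w_y\|^2+\alpha|w(0)|^2+\int|yW_0'||w|^2,\qquad I_4=\int e^{2\lambda|y|}|w|^4.$$

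Average the inequality $|w(0)|^2\le2|w(y)|^2+2|y|\|w_y\|^2$ against the nonzero measure $\alpha\delta+|yW_0'|$. It follows that

$$|w(y)|^2\le C_W(1+|y|)\mathcal D_\lambda,$$

with $C_W$ independent of $\lambda$. As in Ref. [11], integration by parts gives

$$2\lambda I_4\le4\int e^{2\lambda|y|}|w|^3|w_y|\le4\|U\|_\infty I_4^{1/2}\|w_y\|.$$

Hence $I_4\le\mathcal D_\lambda/4$ whenever $\|U\|_\infty\le\lambda/4$.

Fix $\lambda_0\le1/(2C_W)$, smaller than a quarter of the decay rate of $W_0$. For $4\|U\|_\infty\le\lambda\le\lambda_0$, the bounded quantity $\mathcal G_\lambda=2E+m-2Q$ satisfies

$$\dot{\mathcal G}_\lambda\le-\lambda\mathcal D_\lambda.\tag{27}$$

Our task is to bound its total decrease.

### B. An almost conserved approximation to the energy

For $Z\in C_c^\infty$ and $k\ge4\|Z\|_\infty$, solve

$$\Gamma_y=-k\Gamma+\bar Z+Z\Gamma^2,\qquad\Gamma(-\infty)=0,$$

and set $\mathcal M_k(Z)=k\operatorname{Re}\int Z\Gamma$. This equals $-k\ln|\mathsf a(ik/2)|$, where $1/\mathsf a$ is the Zakharov–Shabat transmission coefficient. We use the following standard facts [12, 14].

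The functional $\mathcal M_k$ is invariant under translations, phase rotations and the barrier-free NLSE. For $k>\|Z\|^2$ it satisfies the trace formula

$$\mathcal M_k=\int\frac{k^2}{k^2+\xi^2}\,d\nu(\xi).\tag{28}$$

The positive measure $\nu$ has density $-\pi^{-1}\ln|\mathsf a(\xi/2)|$ on the real axis. It also contains arc length on the segment joining $2\zeta_j$ to $2\bar\zeta_j$, for each eigenvalue $\zeta_j$. Its mass is $\|Z\|^2$, so it is supported in $|\operatorname{Im}\xi|\le\|Z\|^2/2$.

The moments $H_{2l}=\int\xi^{2l}d\nu$ are the polynomial conserved quantities, and $H_2=\|Z_y\|^2-\|Z\|_4^4$. Each term of $H_{2l}$ has $2j$ factors of $Z$ or $\bar Z$ and $2l+2-2j$ derivatives, for some $1\le j\le l+1$.

The equation for $\Gamma$ gives $|\Gamma|\le e^{-k|\cdot|/2}*|Z|$ and $|\Gamma|\le1/2$. Its linearization gives $|\delta\Gamma|\le2e^{-k|\cdot|/2}*|\delta Z|$. Therefore

$$|\delta\mathcal M_k|\le3k\iint e^{-k|y-y'|/2}|Z(y)|\,|\delta Z(y')|\,dy\,dy'.\tag{29}$$

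In particular $\mathcal M_k$ is Lipschitz in $L^2$ on the functions we use, and extends to $H^1$.

Fix $n$ and expand in partial fractions:

$$\Phi(\xi)\equiv\xi^2\prod_{l=1}^n\frac{\xi^2}{\xi^2+l^2k^2}=\xi^2-k^2\left[\gamma_0+\sum_{l=1}^n\gamma_l\frac{l^2k^2}{l^2k^2+\xi^2}\right].$$

The constants $\gamma_l$ depend only on $n$. Define

$$\mathcal K=k^2\Big[\gamma_0\|Z\|^2+\sum_l\gamma_l\mathcal M_{lk}\Big],$$

so that $H_2-\mathcal K=\int\Phi\,d\nu$.

Suppose $\|Z\|^2\le2m<k$, so that $|\operatorname{Im}\xi|\le m$ on the support of $\nu$. There $|\Phi|\le C|\xi|^{2n+2}$. If $|\operatorname{Re}\xi|$ exceeds a large multiple of $m$, both $\Phi$ and $\xi^{2n+2}$ have arguments in $(-\pi/3,\pi/3)$. Otherwise both are $O(m^{2n+2})$. Consequently

$$-Cm^{2n+3}\le H_2-\mathcal K\le C\left(|H_{2n+2}|+m^{2n+3}\right),\tag{30}$$

where $C$ depends on $n$ and $k$. By density, the lower bound holds in $H^1$ and the upper bound in $H^{n+1}$.

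### C. Bound on the returning norm

Let $\theta$ be a smooth step, equal to 0 for $y\le1/2$ and to 1 for $y\ge1$. Put

$$Z_\pm=\theta(y)U(\pm y,s)e^{-iy}.$$

Up to a translation and a phase rotation, each $Z_\pm$ solves the barrier-free NLSE with force $e^{-iy}F$, where

$$F=\theta W_0U+\theta'U_y+\tfrac12\theta''U+(\theta^3-\theta)|U|^2U.$$

Here $U$ stands for $U(\pm y,s)$.

Take $k\le\lambda_0$, and let $\mathcal B$ be the larger of the total decreases of $\mathcal G_{\lambda_0}$ and $\mathcal G_{k/4}$ after $s_1$. Equation (27) gives $\int_{s_1}^\infty\mathcal D_\lambda\,ds\le\mathcal B/\lambda$ for both values of $\lambda$. The pointwise bound on $w$ gives

$$\int e^{-k|y|/2}|U|\le Ck^{-3/2}\mathcal D_{k/4}^{1/2},\qquad\int e^{k|y|/2}|F|\le C\mathcal D_{\lambda_0}^{1/2}.$$

Also $\big|\frac d{ds}\|Z_\pm\|^2\big|\le C\mathcal D_{\lambda_0}$. Inserting these bounds in Eq. (29) and applying the Cauchy–Schwarz inequality in $s$, we obtain

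$$\sum_\pm\int_{s_1}^\infty\left|\frac d{ds}\mathcal K(Z_\pm)\right|ds\le C_nk\,\mathcal B,\tag{31}$$

with $C_n$ independent of $k$. Now fix $k$ so that $C_nk\le1/2$. Then take $m$ small enough for all the preceding smallness conditions to hold.

The densities of $\mathcal G_\lambda$ and $\sum_\pm H_2(Z_\pm)$ differ only by terms with decaying weights. Thus

$$\Big|\mathcal G_\lambda-\sum_\pm H_2(Z_\pm)\Big|\le C\int e^{-2\lambda|y|}(|U_y|^2+|U|^2).\tag{32}$$

Choose $s_i\to\infty$ with $\mathcal D_{\lambda_0}(s_i)\to0$. Along this sequence $U$ is bounded in $H^1$ and tends to zero in $H^1$ on bounded intervals. The right side of Eq. (32) therefore tends to zero, and for both values of $\lambda$,

$$\mathcal G_\lambda(\infty)=\lim_i\sum_\pm H_2(Z_\pm(s_i)).$$

At $s_1$, let $\tilde U$ and $\tilde Z_\pm$ be formed from $u_J$ in the same way. The norms and energies of $U$ and $\tilde U$ agree to $O(h^N)$ by Section III B. So do their values of $Q$, by Eq. (18) and an integration by parts. Since $\tilde U$ is $O(h^N)$ near the barrier, Eq. (32) applied to $\tilde U$ gives

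$$\mathcal G_\lambda(s_1)=\sum_\pm H_2(\tilde Z_\pm)+O(h^N).$$

Equations (18) and (29) also give $\mathcal K(\tilde Z_\pm)=\mathcal K(Z_\pm(s_1))+O(h^N)$.

Apply the upper bound (30) to $\tilde Z_\pm$, the lower bound (30) to $Z_\pm(s_i)$, and Eq. (31) to the change in $\mathcal K$. The result is

$$\mathcal B\le C\Big(\sum_\pm|H_{2n+2}(\tilde Z_\pm)|+m^{2n+3}\Big)+O(h^N)+\tfrac12\mathcal B.\tag{33}$$

As $\mathcal B$ is finite, the last term can be absorbed.

Up to negligible errors, $\tilde Z_\pm$ is $\sqrt{\mu h}\,a^\pm(hy,\tau_1)$ times a constant phase. The terms of $H_{2n+2}(\tilde Z_\pm)$ therefore have size $\mu^jh^{2n+3-j}$, with $1\le j\le n+2$. Hence $\mathcal B=O(h^{2n+3})$ in the soliton case. In the heavy case $\mathcal B\le C\mu^{2n+3}$ for large $v$.

Finally, let $\theta_0\ge0$ be a smooth bump equal to 1 on $[-1,1]$. By the continuity equation, both $\|Z_\pm\|^2$ and $\int\theta_0|U|^2$ have total variation at most $C\mathcal B$ after $s_1$. The second quantity starts at $O(h^N)$ and is integrable in time, so it tends to zero. It also bounds $|\mu T_\pm-\|Z_\pm\|^2|$.

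Thus $T_\pm$ converges, and it stays within $C\mathcal B/\mu+O(h^N)$ of its value at $\tau_1$. Since $n$ is arbitrary, Theorems 1 and 2 follow. $\blacksquare$

## VI. Applications and conclusions

For equal solitons at an equally splitting barrier with $\kappa=1$, Eq. (7) gives

$$\epsilon=\frac{\sin\Delta}{2v}.$$

This explains both the oscillation and the amplitude reported in Ref. [5], and shows why Gaussian and $\delta$-function barriers have the same leading skew. The fringe maximum moves to $\Delta\approx\pi/2-1/2v$. On restoring the amplitude by scaling, this displacement is proportional to the soliton amplitude, as in the fit of Ref. [6].

Maximizing Eq. (2) gives $\max T_+=1-1/(192v^2)+O(v^{-3})$, and hence the visibility stated in the abstract. This provides a check on Section IV C. At the maximum, first-order theory alone gives the dark-port amplitude

$$a^-(0,\tau)=-\tfrac14h\,\mathsf t f\tanh(\tau/4),$$

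whose norm is $h^2/192$.

The series also corrects the criterion for outgoing solitons. For $b=1$, each outgoing envelope at $\tau_1$ tends in $L^2$, up to a phase and a translation, to $\sqrt{2T_{\pm,0}}\,A\operatorname{sech}Ax$. Its Zakharov–Shabat spectrum is known [15], and nonreal eigenvalues depend continuously on the potential in $L^2$. Apart from eigenvalues that approach the real axis as $v\to\infty$, the wave therefore contains one soliton when $T_{\pm,0}>1/8$ and none otherwise. The amplitude of that soliton tends to $A(2\sqrt{2T_{\pm,0}}-1)$. The threshold $1/4$ used in Ref. [5] is the one appropriate to a single incident soliton.

For equal heavy packets with $\kappa=1$, the limiting fringe (11) has

$$\text{maximum slope}=\frac{e^\mu-1}{2\mu},\qquad\text{visibility}=\frac2\mu\arcsin\tanh\frac\mu2.$$

By the bound on $|\mathsf B/\mathsf A|$, no other envelopes or barrier in our class give a steeper limiting fringe at the same $\mu$. Its Fourier series is

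$$T_+=\frac12+\frac1\mu\sum_{j\ge1}\frac{\rho^j}{j}\sin j\Delta.$$

This passes from a sinusoid to a sawtooth as $\mu$ grows, and offers a derived alternative to the empirical form of Ref. [7].

These results have three limitations. They are asymptotic, and we have not evaluated the error constants at any particular velocity. For heavy packets, the fringe is established for all $\mu$ at the end of the collision, but at infinite time only to all orders in small $\mu$. Finally, they concern mean-field dynamics on the line, and so omit axial trapping and the quantum fluctuations that can offset a steeper fringe [4].
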